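\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Conditions}[theorem]{Conditions}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Convex self-similar solutions without concavity]{Convex self-similar solutions to fully nonlinear curvature flows without concavity conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gao, Li and Wang \cite{GLW} showed that a closed, strictly convex hypersurface which shrinks self-similarly by a power $\alpha>1$ of an inverse-concave curvature function is a sphere. We prove that no condition on the second derivatives of the speed is needed for surfaces: for every parabolic speed which is homogeneous of degree $\alpha\ge1$ in the principal curvatures, the only complete convex self-similarly shrinking surfaces in $\R^3$ are round spheres and round cylinders. The range of $\alpha$ cannot be enlarged to any interval $(\alpha_0,\infty)$ with $\alpha_0<1$. We also obtain uniqueness for arbitrary speeds among axially symmetric and doubly rotationally symmetric hypersurfaces of any dimension, and for surfaces in the three-sphere.
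\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:intro}

Since Huisken's work on the mean curvature flow \cite{Hu84}, a central question about contracting curvature flows has been whether convex hypersurfaces become round as they shrink. For speeds which are homogeneous of degree one in the principal curvatures, this holds under various concavity conditions \cite{An07}, and Andrews \cite{An10} proved that it holds for surfaces with no concavity condition at all. Much less is known when the degree $\alpha$ exceeds one. Without initial pinching, roundness has been established for particular speeds, such as powers of the Gauss curvature \cite{An99,AGN,BCD}, the elementary symmetric polynomials \cite{LWZZ}, and certain flows of surfaces \cite{Schn,Schu}. General speeds can behave badly \cite{AMZ}.

The first obstruction to roundness would be a non-spherical solution which shrinks without changing its shape. If the speed is $f^\alpha$, where $f$ is a one-homogeneous function of the principal curvatures, such solutions correspond to hypersurfaces satisfying
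\begin{equation}\label{eq:shrinker}
f(\kappa_1,\dots,\kappa_n)^\alpha=\langle X,\nu\rangle\,.
\end{equation}
The closed convex solutions of \eqref{eq:shrinker} were classified by Huisken \cite{Hu90} for the mean curvature flow. McCoy \cite{Mc} treated convex, concave and inverse-concave speeds when $\alpha=1$, as well as pinched hypersurfaces and some particular flows of surfaces when $\alpha>1$. Powers of the Gauss curvature were dealt with by Choi and Daskalopoulos \cite{CD} and by Brendle, Choi and Daskalopoulos \cite{BCD}. Their method was extended to further speeds in \cite{GLM,CG}, and then by Gao, Li and Wang \cite{GLW} to every inverse-concave $f$ and every $\alpha>1$. For surfaces, Hopf-type theorems under additional hypotheses appear in \cite{ASZ}. To our knowledge, the classification for a general speed of degree $\alpha>1$ has remained open, even for surfaces.

We settle the two-dimensional case: \emph{for every parabolic $f$ and every $\alpha\ge1$, a complete convex surface in $\R^3$ satisfying \eqref{eq:shrinker} is a round sphere or a round cylinder} (Theorem \ref{thm:surfaces}). No concavity, pinching or symmetry is assumed. The threshold $\alpha=1$ is sharp. Non-round closed convex solutions exist for some powers $\alpha<1$ of the harmonic mean curvature \cite{Ana}, and for the powers $\frac n{n+2}<\alpha<1$ of the mean curvature \cite{NU}. We do not address convergence of the flows themselves.

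The proof uses the function
\begin{equation}\label{eq:W}
W:=\frac{\langle X,\nu\rangle}{\kappa_1}-\frac{\alpha-1}{2\alpha}|X|^2
\end{equation}
of \cite{CD,BCD,GLM,GLW}, where $\kappa_1$ is the least principal curvature. The second derivatives of $f$ enter the equation for $W$ through the derivative of the second fundamental form in the first principal direction. Our key point is that, wherever $W$ is stationary in that direction, so is the \emph{scale invariant} ratio $\kappa_1/f$, whatever the value of $\alpha$. For surfaces, this is precisely the situation in which the second derivatives of $f$ cancel, as Andrews discovered for flows of degree one \cite{An10}. We turn this into a differential inequality for $W$ which holds in the viscosity sense at every point, so the second test function used near umbilic points in \cite{BCD,GLW} is not needed.

The article is arranged as follows. Section \ref{S:prelim} defines the class of speeds and collects the basic identities and the maximum principle. In Section \ref{S:surfaces} we classify convex self-similar surfaces. The computations there are made in all dimensions, and in Section \ref{S:hyper} we apply them to hypersurfaces with two principal curvatures and to speeds satisfying a weakened form of inverse-concavity. Section \ref{S:birot} treats doubly rotationally symmetric hypersurfaces by a separate argument. Section \ref{S:sphere} carries the results over to the sphere.

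\section{Preliminaries}\label{S:prelim}

\subsection{Admissible speeds}

Let $\Gamma^n\subset\R^n$ be an open symmetric cone containing the positive cone $\Gamma^n_+$. A smooth function $f:\Gamma^n\to(0,\infty)$ is called \emph{admissible} if it satisfies the following.

\begin{Conditions}\label{conds}
\mbox{}
\begin{enumerate}[(i)]
\item $f$ is symmetric.
\item $\dot f^i:=\partial f/\partial\kappa_i>0$ for each $i$.
\item $f(t\kappa)=tf(\kappa)$ for all $t>0$.
\item $f(1,\dots,1)=1$.
\end{enumerate}
\end{Conditions}

The last condition only fixes the scale in \eqref{eq:shrinker}. Simple admissible speeds which are not inverse-concave include the power means $(\frac1n\sum_i\kappa_i^r)^{1/r}$ with $r<-1$.

We also regard $f$ as a smooth function of symmetric matrices, with first and second derivatives $\dot f(T)$ and $\ddot f(T,T)$ in the direction $T$. At a diagonal matrix $A$ with entries $\kappa_i$, we have $\dot f(T)=\sum_i\dot f^iT_{ii}$ and \cite[Theorem 5.1]{An07}
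\begin{equation}\label{eq:ddotf}
\ddot f(T,T)=\sum_{i,j}\frac{\partial^2f}{\partial\kappa_i\partial\kappa_j}T_{ii}T_{jj}+2\sum_{i<j}\frac{\dot f^j-\dot f^i}{\kappa_j-\kappa_i}T_{ij}^2\,,
\end{equation}
where the quotients are read as limits when $\kappa_i=\kappa_j$. Homogeneity gives
\begin{equation}\label{eq:Euler}
\sum_i\dot f^i\kappa_i=f\quad\text{and}\quad\ddot f(A,A)=0\,.
\end{equation}
We write $\tr\dot f:=\sum_i\dot f^i$ and $|A|^2_f:=\sum_i\dot f^i\kappa_i^2$.

\subsection{Self-similar solutions}

By a \emph{convex solution} we mean a smooth, connected hypersurface $M=\partial\Omega$, bounding a closed convex set $\Omega\subset\R^{n+1}$ with non-empty interior, whose principal curvatures $0\le\kappa_1\le\dots\le\kappa_n$ lie in $\Gamma^n$ and satisfy \eqref{eq:shrinker}. Here $\nu$ is the outward unit normal. The dilates $(-(\alpha+1)t)^{\frac1{\alpha+1}}M$, $t<0$, then move with inward normal speed $f^\alpha$. We call $M$ \emph{strictly convex} if $\kappa_1>0$.

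Throughout, $\alpha\ge1$, $A$ is the second fundamental form, and
\[
\gamma:=1-\tfrac1\alpha\in[0,1)\,,\quad u:=\langle X,\nu\rangle=f^\alpha>0\,,\quad Z:=X-u\nu\,.
\]
Components at a point always refer to an orthonormal basis of principal directions $e_1,\dots,e_n$. We use the elliptic operator
\[
\cL:=\dot f^{ij}\nabla_i\nabla_j-\frac f{\alpha u}\nabla_Z\,.
\]

\begin{lemma}\label{lem:identities}
On a convex solution, for any fixed $e\in\R^{n+1}$,
\begin{align}
\cL u&=f-u|A|^2_f\,,\label{eq:Lu}\\
\cL\tfrac12|X|^2&=\tr\dot f-uf-\frac f{\alpha u}|Z|^2\,,\label{eq:LX2}\\
\cL\langle\nu,e\rangle&=-|A|_f^2\langle\nu,e\rangle\,,\label{eq:Lnu}\\
\cL\langle X,e\rangle&=-\frac f{\alpha u}\big(\langle X,e\rangle+(\alpha-1)u\langle\nu,e\rangle\big)\,,\label{eq:LXe}\\
\cL A_{11}&=\Big(\frac f{\alpha u}+\gamma f\kappa_1-|A|_f^2\Big)\kappa_1-\frac{\gamma f}{\alpha u^2}\kappa_1^2Z_1^2-\ddot f(\nabla_1A,\nabla_1A)\,.\label{eq:LA}
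\end{align}
\end{lemma}

\begin{proof}
The Weingarten and Codazzi equations give
\[
\nabla_iu=\kappa_iZ_i\,,\quad\nabla^2u=\nabla_ZA+A-uA^2\,,\quad\nabla^2\tfrac12|X|^2=g-uA\,,
\]
as well as $\nabla^2\langle\nu,e\rangle=\nabla_{e^\top}A-\langle\nu,e\rangle A^2$ and $\nabla^2\langle X,e\rangle=-\langle\nu,e\rangle A$. Since $f=u^{1/\alpha}$, we also have
\begin{equation}\label{eq:gradf}
\nabla_if=\frac f{\alpha u}\kappa_iZ_i\,.
\end{equation}
Contracting with $\dot f$ yields \eqref{eq:Lu}--\eqref{eq:LXe}. Next, Simons' identity gives
\[
\dot f^{ij}\nabla_i\nabla_jA_{11}=\nabla_1\nabla_1f-\ddot f(\nabla_1A,\nabla_1A)+f\kappa_1^2-|A|_f^2\kappa_1\,,
\]
and \eqref{eq:LA} follows on substituting
\[
\nabla_1\nabla_1f=\frac f{\alpha u}\big(\nabla_ZA_{11}+\kappa_1-u\kappa_1^2\big)-\frac{\gamma f}{\alpha u^2}\kappa_1^2Z_1^2\,.\qedhere
\]
\end{proof}

\subsection{The least principal curvature}

A \emph{lower support} for a continuous function $v$ at $p$ is a smooth function $\varphi$, defined near $p$, with $\varphi\le v$ and $\varphi(p)=v(p)$. Upper supports are defined likewise. The following lemma is due to Brendle, Choi and Daskalopoulos \cite{BCD}.

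\begin{lemma}\label{lem:support}
Let $\varphi$ be a lower support for $\kappa_1$ at $p$, and let $\mu$ be the multiplicity of $\kappa_1(p)$. Then, at $p$ and for each $i$,
\begin{gather}
\nabla_iA_{jl}=\nabla_i\varphi\,\delta_{jl}\quad\text{for } j,l\le\mu\,,\label{eq:first}\\
\nabla_i\nabla_i\varphi\le\nabla_i\nabla_iA_{11}-2\sum_{l>\mu}\frac{(\nabla_iA_{1l})^2}{\kappa_l-\kappa_1}\,.\label{eq:second}
\end{gather}
If $\mu\ge2$, then $\nabla_j\varphi=0$ for all $j\le\mu$.
\end{lemma}

\begin{proof}
Let $S(t)\ge0$ be the matrix of $A-\varphi g$ in a parallel frame along the geodesic with initial velocity $e_i$. The form $S'(0)$ vanishes on the kernel of $S(0)$, which is \eqref{eq:first}. Evaluating $S(t)$ on $e_1-t\sum_{l>\mu}\frac{\nabla_iA_{1l}}{\kappa_l-\kappa_1}e_l$ and expanding to second order gives \eqref{eq:second}. Finally, if $j\ne l$ and $j,l\le\mu$, then $\nabla_j\varphi=\nabla_jA_{ll}=\nabla_lA_{jl}=0$.
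\end{proof}

\subsection{The strong maximum principle}

Hopf's barrier argument only tests a function against smooth supports, and so gives the following statement (see, for example, \cite{BDL}).

\begin{lemma}\label{lem:SMP}
Let $v\ge0$ be continuous on $M$. Suppose there is $C<\infty$ such that every lower support $\varphi$ for $v$ satisfies $\cL\varphi\le C(\varphi+|\nabla\varphi|)$ at its point of contact. Then either $v>0$ or $v\equiv0$.
\end{lemma}

\section{Surfaces contracting by general speeds}\label{S:surfaces}

Our main result is the following classification.

\begin{theorem}[Classification --- surfaces]\label{thm:surfaces}
Let $f:\Gamma^2\to\R$ be any admissible speed, and let $\alpha\ge1$. Every convex solution $M\subset\R^3$ of \eqref{eq:shrinker} is either
\begin{enumerate}
\item the unit sphere centred at the origin, or
\item a round cylinder of radius $f(0,1)^{\frac\alpha{\alpha+1}}$ whose axis passes through the origin.
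\end{enumerate}
The second case occurs only if $(0,1)\in\Gamma^2$.
\end{theorem}

The hypothesis $n=2$ will not be used until Section \ref{SS:proof}.

\subsection{Reduction to closed solutions}

\begin{proposition}\label{prop:split}
Let $n\ge1$ and let $M=\partial\Omega$ be a convex solution. If $\Omega$ contains no line, then $M$ is compact.
\end{proposition}

\begin{proof}
Suppose not. Then the recession cone $\mathcal C$ of $\Omega$ is non-trivial and contains no line. Let $e$ be the point nearest the origin in the convex hull of the unit vectors of $\mathcal C$. Then $e\in\mathcal C\setminus\{0\}$, and $\langle e,e'\rangle\ge|e|^2$ for every unit vector $e'\in\mathcal C$. Note that $\langle\nu,e'\rangle\le0$ on $M$ for all $e'\in\mathcal C$. Set
\[
\omega:=-\langle\nu,e\rangle\ge0\quad\text{and}\quad\psi:=\langle X,e\rangle\,.
\]
Along any divergent sequence in $M$, the vectors $X/|X|$ subconverge to a unit vector of $\mathcal C$. Hence $u/|X|\to0$ and $\liminf\psi/|X|\ge|e|^2$ at infinity. So $\psi\to\infty$ at infinity and, by \eqref{eq:LXe}, $\cL\psi<0$ outside a compact set $K$. By \eqref{eq:Lnu}, $\cL\omega\le0$ everywhere.

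For each $\varepsilon>0$, the function $\omega+\varepsilon\psi$ therefore attains its minimum in $K$. Letting $\varepsilon\to0$, we see that $\omega$ attains its minimum, and so it is constant by Lemma \ref{lem:SMP}. Since $|A|_f^2>0$, \eqref{eq:Lnu} then gives $\omega\equiv0$. But $\omega=|e|$ where $\psi$ is least, a contradiction.
\end{proof}

\subsection{Differential inequalities on closed solutions}

Let $M$ now be a closed convex solution of dimension $n\ge2$. The letter $C$ denotes constants which may depend on $M$, $f$ and $\alpha$, but not on the point or on the support function under consideration.

We first isolate the term which involves the second derivatives of $f$. Suppose that $\kappa_1$ has multiplicity $\mu$. Given a symmetric matrix $B$ with $B_{jl}=0$ unless $j,l>\mu$, put
\begin{equation}\label{eq:Bhat}
\widehat B:=B+b\,e_1\otimes e_1\,,\quad\text{where}\quad b:=\frac{\kappa_1\dot f(B)}{f-\dot f^1\kappa_1}\,,
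\end{equation}
and define
\begin{equation}\label{eq:Q}
Q(B):=\ddot f(\widehat B,\widehat B)+2\sum_{j,l>\mu}\frac{\dot f^jB_{jl}^2}{\kappa_l-\kappa_1}\,.
\end{equation}
The number $b$ is chosen so that $fb=\kappa_1\dot f(\widehat B)$. Its denominator is at least $\dot f^n\kappa_n$, and so has a positive lower bound on $M$. At a point of $M$, we write simply $Q$ for $Q(B)$ with $B_{jl}:=\nabla_1A_{jl}$, $j,l>\mu$.

\begin{lemma}\label{lem:kappa}
If $\varphi$ is a lower support for $\kappa_1$ at $p$, then, at $p$,
\begin{equation}\label{eq:Lphi}
\begin{split}
\cL\varphi\le{}&\Big(\frac f{\alpha u}+\gamma f\kappa_1-|A|_f^2\Big)\kappa_1-\frac{\gamma f}{\alpha u^2}\kappa_1^2Z_1^2-2\sum_{j>\mu}\frac{\dot f^j(\nabla_j\varphi)^2}{\kappa_j-\kappa_1}\\
&-Q+C\,|f\nabla_1\varphi-\kappa_1\nabla_1f|\,.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{lem:support} and the Codazzi equation give $\nabla_1A_{1l}=\nabla_l\varphi$ for all $l$, and $\nabla_1A_{jl}=\nabla_lA_{1j}=0$ whenever $1<j\le\mu$. Thus
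\[
\nabla_1A=T+\sum_{l>\mu}\nabla_l\varphi\,(e_1\otimes e_l+e_l\otimes e_1)\,,\quad\text{where}\quad T:=B+\nabla_1\varphi\,e_1\otimes e_1\,.
\]
By \eqref{eq:ddotf},
\[
\ddot f(\nabla_1A,\nabla_1A)=\ddot f(T,T)+2\sum_{l>\mu}\frac{\dot f^l-\dot f^1}{\kappa_l-\kappa_1}(\nabla_l\varphi)^2\,,
\]
while
\[
2\sum_i\sum_{l>\mu}\frac{\dot f^i(\nabla_iA_{1l})^2}{\kappa_l-\kappa_1}=2\sum_{l>\mu}\frac{\dot f^1(\nabla_l\varphi)^2}{\kappa_l-\kappa_1}+2\sum_{j,l>\mu}\frac{\dot f^jB_{jl}^2}{\kappa_l-\kappa_1}\,.
\]
Since $\nabla_1f=\dot f^1\nabla_1\varphi+\dot f(B)$, we have
\[
(f-\dot f^1\kappa_1)(\nabla_1\varphi-b)=f\nabla_1\varphi-\kappa_1\nabla_1f\,.
\]
Both $T$ and $\widehat B$ are bounded by $C|\nabla A|$, so
\[
|\ddot f(T,T)-\ddot f(\widehat B,\widehat B)|\le C\,|f\nabla_1\varphi-\kappa_1\nabla_1f|\,.
\]
The claim follows on combining these relations with \eqref{eq:LA}, \eqref{eq:second} and the identity $\nabla_Z\varphi=\nabla_ZA_{11}$.
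\end{proof}

We now pass to the function $W=u/\kappa_1-\frac\gamma2|X|^2$ of \eqref{eq:W}.

\begin{proposition}\label{prop:W}
Suppose that $M$ is strictly convex. If $w$ is an upper support for $W$ at $p$, then, at $p$,
\begin{equation}\label{eq:LW}
\kappa_1\cL w\ge\gamma\sum_i\dot f^i(\kappa_i-\kappa_1)+\frac u{\kappa_1}Q-C|\nabla w|\,.
\end{equation}
\end{proposition}

\begin{proof}
Set $P:=w+\frac\gamma2|X|^2$. Then $P\ge u/\kappa_1$ with equality at $p$, so $\varphi:=u/P$ is a lower support for $\kappa_1$. Differentiating $u=\varphi P$ gives, at $p$,
\begin{equation}\label{eq:gradphi}
P\nabla_i\varphi=(\kappa_i-\gamma\kappa_1)Z_i-\kappa_1\nabla_iw\,.
\end{equation}
For $i=1$, this reads $\nabla_1\varphi=\frac{\kappa_1^2}{\alpha u}Z_1-\frac{\kappa_1^2}u\nabla_1w$. Comparing with \eqref{eq:gradf}, we obtain the key identity
\begin{equation}\label{eq:key}
f\nabla_1\varphi-\kappa_1\nabla_1f=-\frac{f\kappa_1^2}u\nabla_1w\,.
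\end{equation}
So the last term of \eqref{eq:Lphi} is at most $C|\nabla w|$.

Applying $\cL$ to $u=\varphi P$ gives
\[
\kappa_1\cL w=\cL u-\gamma\kappa_1\cL\tfrac12|X|^2-P\cL\varphi-2\sum_i\dot f^i\nabla_i\varphi\,(\gamma Z_i+\nabla_iw)\,.
\]
We insert \eqref{eq:Lu}, \eqref{eq:LX2} and \eqref{eq:Lphi}, and note that $|\nabla\varphi|\le|\nabla A|$ at $p$ by \eqref{eq:first}. The terms $u|A|_f^2$ and $\gamma uf\kappa_1$ cancel, leaving
\begin{equation}\label{eq:almost}
\begin{split}
\kappa_1\cL w\ge{}&\gamma(f-\kappa_1\tr\dot f)+PQ-C|\nabla w|\\
&+\frac{\gamma f\kappa_1}{\alpha u}\big(|Z|^2+Z_1^2\big)+2P\sum_{j>\mu}\frac{\dot f^j(\nabla_j\varphi)^2}{\kappa_j-\kappa_1}-2\gamma\sum_i\dot f^iZ_i\nabla_i\varphi\,.
\end{split}
\end{equation}
It remains to absorb the final sum. For $i=1$, we use $\dot f^1\kappa_1\le f$ to get
\[
2\gamma\dot f^1Z_1\nabla_1\varphi\le\frac{2\gamma f\kappa_1}{\alpha u}Z_1^2+C|\nabla w|\,.
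\]
For $1<i\le\mu$, we have $\nabla_i\varphi=0$. For $i>\mu$, we solve \eqref{eq:gradphi} for $Z_i$. Since $\kappa_i-\gamma\kappa_1\ge\max\{\kappa_i-\kappa_1,\kappa_1/\alpha\}$, this gives
\[
2\gamma\dot f^iZ_i\nabla_i\varphi\le\frac{2\gamma P\dot f^i(\nabla_i\varphi)^2}{\kappa_i-\gamma\kappa_1}+C|\nabla w|\le\frac{2P\dot f^i(\nabla_i\varphi)^2}{\kappa_i-\kappa_1}+C|\nabla w|\,.
\]
Hence the second line of \eqref{eq:almost} is at least $-C|\nabla w|$, and \eqref{eq:LW} follows from \eqref{eq:Euler}.
\end{proof}

\subsection{Proof of the classification for surfaces}\label{SS:proof}

Let $n=2$, and suppose first that $M$ is closed. We claim that $Q\ge0$ everywhere. If $\mu=2$, then $B=0$ and $Q=0$. If $\mu=1$, then $f-\dot f^1\kappa_1=\dot f^2\kappa_2$, so $b=\kappa_1B_{22}/\kappa_2$ and
\[
\widehat B=\frac{B_{22}}{\kappa_2}A\,.
\]
Thus $\ddot f(\widehat B,\widehat B)=0$ by \eqref{eq:Euler}, which proves the claim.

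Lemma \ref{lem:kappa} now shows that every lower support for $\kappa_1$ satisfies $\cL\varphi\le C(\varphi+|\nabla\varphi|)$. Since $\kappa_1>0$ where $|X|$ is greatest, Lemma \ref{lem:SMP} implies that $M$ is strictly convex. By Proposition \ref{prop:W}, we may then apply Lemma \ref{lem:SMP} to $\max W-W$. So $W$ is constant.

If $\alpha>1$, then \eqref{eq:LW} with $w=W$ gives $\kappa_1=\kappa_2$ everywhere. If $\alpha=1$, then $W=f/\kappa_1$. In this case we note that $M$, being a topological sphere, has an umbilic point, and that $W=1$ there. So $f\equiv\kappa_1$, and again $\kappa_1=\kappa_2$ everywhere. In either case $M$ is a round sphere on which $u=f^\alpha$ is constant. It is therefore centred at the origin, and its radius is one by \eqref{eq:shrinker}.

Suppose now that $M$ is not compact. By Proposition \ref{prop:split}, $\Omega$ contains a line, so $M=\R\times\Sigma$ after a rotation. Since $0\notin\Gamma^2$, the convex plane curve $\Sigma$ has curvature $\kappa>0$. It satisfies $(f(0,1)\kappa)^\alpha=u$, so a dilate of $\Sigma$ solves $\kappa^\alpha=u$. Proposition \ref{prop:split} with $n=1$ shows that $\Sigma$ is closed. For $\alpha\ge1$, the only closed embedded convex curve with $\kappa^\alpha=u$ is the unit circle centred at the origin \cite{AL,An03}. This proves Theorem \ref{thm:surfaces}.\hfill$\Box$

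\section{Hypersurfaces contracting by general speeds}\label{S:hyper}

In higher dimensions, the term $Q$ can be controlled by a hypothesis on either the hypersurface or the speed. The first alternative below includes all axially symmetric hypersurfaces. The second is the type of condition which arises in Andrews' tensor maximum principle \cite{An07}.

\begin{theorem}[Uniqueness --- hypersurfaces]\label{thm:hyper}
Let $n\ge2$, let $f:\Gamma^n\to\R$ be admissible and let $\alpha>1$. Let $M$ be a closed, strictly convex solution of \eqref{eq:shrinker}. Suppose that either
\begin{enumerate}[(a)]
\item $M$ has at most two distinct principal curvatures at each point, or
\item the quadratic form \eqref{eq:Q} is non-negative at every point of $\Gamma^n_+$.
\end{enumerate}
Then $M$ is the unit sphere centred at the origin.
\end{theorem}

Condition (b) holds when $f$ is inverse-concave, so the theorem contains the Euclidean result of \cite{GLW}. Indeed, inverse-concavity means that
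\[
\ddot f(T,T)+2\sum_{j,l}\frac{\dot f^j}{\kappa_l}T_{jl}^2\ge\frac2f\dot f(T)^2
\]
for all symmetric $T$. Taking $T=\widehat B$ and using $\dot f(\widehat B)=fb/\kappa_1$, we find that $Q(B)\ge2b^2\kappa_1^{-2}(f-\dot f^1\kappa_1)\ge0$.

\subsection{Proof of uniqueness for hypersurfaces}

It suffices to show that
\begin{equation}\label{eq:Qbound}
Q\ge-C|\nabla w|
\end{equation}
at any point $p$ where $W$ has an upper support $w$. For then $W$ is constant by Proposition \ref{prop:W} and Lemma \ref{lem:SMP}, and \eqref{eq:LW} shows that $M$ is totally umbilic.

In case (b), the bound \eqref{eq:Qbound} is immediate. In case (a), we may assume that $\mu<n$, as otherwise $Q=0$. Near $p$ there are then exactly two principal curvatures, and their multiplicities are constant. So $\kappa_n$ is smooth there, and $B_{jl}=\beta\delta_{jl}$ for $j,l>\mu$, where $\beta:=\nabla_1\kappa_n$.

If $\mu=1$, then \eqref{eq:Bhat} gives $\widehat B=\beta A/\kappa_n$, and $Q\ge0$ by \eqref{eq:Euler}. If $\mu\ge2$, then the support $\varphi$ in the proof of Proposition \ref{prop:W} satisfies $\nabla_1\varphi=0$. So \eqref{eq:key} gives
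\[
|\beta|\sum_{j>\mu}\dot f^j=|\nabla_1f|\le C|\nabla w|\,.
\]
Since $\beta$ is bounded, $Q\ge\ddot f(\widehat B,\widehat B)\ge-C\beta^2\ge-C|\nabla w|$.\hfill$\Box$

\section{Doubly rotationally symmetric hypersurfaces}\label{S:birot}

Hypersurfaces invariant under $O(p)\times O(q)$ generally have three distinct principal curvatures, so Theorem \ref{thm:hyper}(a) does not apply to them. They too can be classified for every speed.

\begin{theorem}[Uniqueness --- double rotational symmetry]\label{thm:birot}
Let $f:\Gamma^n\to\R$ be any admissible speed, let $\alpha\ge1$, and let $p,q\ge2$ satisfy $p+q=n+1$. The only closed, strictly convex, $O(p)\times O(q)$-invariant solution of \eqref{eq:shrinker} in $\R^p\times\R^q$ is the unit sphere.
\end{theorem}

\subsection{Proof of uniqueness under double rotational symmetry}

Write the normal as $\nu=(\cos\theta\,\omega_1,\sin\theta\,\omega_2)$, with $\omega_1$ and $\omega_2$ unit vectors. The support function $u$ depends only on $\theta$, and the principal radii are
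\[
r_1=u-\tan\theta\,u_\theta\,,\quad r_2=u+\cot\theta\,u_\theta\,,\quad r_3=u+u_{\theta\theta}\,,
\]
with multiplicities $p-1$, $q-1$ and $1$. Since $u$ is smooth and even about both $\theta=0$ and $\theta=\frac\pi2$, its square $U:=u^2$ is a smooth function of $\tau:=\sin^2\theta\in[0,1]$. Let primes denote $\tau$-derivatives. From $uu_\theta=\sin\theta\cos\theta\,U'$, we find that the positive functions $a_i:=ur_i$ are
\[
a_1=U-\tau U'\,,\quad a_2=U+(1-\tau)U'\,,\quad a_3=\frac{a_1a_2}U+2\tau(1-\tau)U''\,.
\]
By homogeneity, \eqref{eq:shrinker} becomes
\begin{equation}\label{eq:ODE}
f\big(a_1^{-1},\dots,a_1^{-1},a_2^{-1},\dots,a_2^{-1},a_3^{-1}\big)=U^{-\gamma/2}\,.
\end{equation}

Suppose that $U'$ attains a positive maximum over $[0,1]$ at $\tau_0$. If $0<\tau_0<1$, then $U''=0$ and $U'''\le0$ there. If $\tau_0=0$, then $U''\le0$, and if $\tau_0=1$, then $U''\ge0$. In each case we have, at $\tau_0$,
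\[
a_1'=-\tau U''\le0\,,\quad a_2'=(1-\tau)U''\le0\,,\quad\big(\tau(1-\tau)U''\big)'\le0\,,
\]
and consequently $a_3'\le-a_1a_2U'/U^2<0$. So the left side of \eqref{eq:ODE} has positive derivative at $\tau_0$, whereas the derivative of the right side is non-positive. This contradiction shows that $U'\le0$. Interchanging the two factors replaces $\tau$ by $1-\tau$ and gives $U'\ge0$. Thus $u$ is constant, and $u=1$ by \eqref{eq:shrinker}.\hfill$\Box$

\section{Extending the results to the sphere}\label{S:sphere}

Let $r$ denote the distance from a point $o$ of the unit sphere $S^{n+1}$. The conformal field $Y:=\sin r\,\partial_r$ takes the place of the position vector, and the analogue of \eqref{eq:shrinker} is
\begin{equation}\label{eq:shrinkerS}
f(\kappa_1,\dots,\kappa_n)^\alpha=\langle Y,\nu\rangle\,.
\end{equation}
Its closed, strictly convex solutions in the hemisphere were classified in \cite{GLW} for inverse-concave $f$. Here too, that hypothesis is unnecessary for surfaces.

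\begin{theorem}[Uniqueness --- spherical ambient space]\label{thm:sphere}
Let $n\ge2$, let $f:\Gamma^n\to\R$ be admissible and let $\alpha\ge1$. Let $M\subset S^{n+1}$ be a closed, connected, strictly convex solution of \eqref{eq:shrinkerS}. If $n=2$, or more generally if (a) or (b) of Theorem \ref{thm:hyper} holds, then $M$ is a geodesic sphere centred at $o$.
\end{theorem}

\begin{proof}
Put $c:=\cos r$, $u:=\langle Y,\nu\rangle$ and $Z:=Y-u\nu$. Then
\[
\nabla c=-Z\,,\quad\nabla^2c=uA-cg\,,\quad\nabla_iu=\kappa_iZ_i\,,\quad\nabla^2u=\nabla_ZA+cA-uA^2\,.
\]
So \eqref{eq:Lu} and \eqref{eq:LX2} are replaced by
\[
\cL u=cf-u|A|_f^2\quad\text{and}\quad\cL(-c)=c\tr\dot f-uf-\frac f{\alpha u}|Z|^2\,.
\]
In \eqref{eq:LA} and \eqref{eq:Lphi}, the term $\frac f{\alpha u}\kappa_1$ becomes $\frac{cf}{\alpha u}\kappa_1$, and the ambient curvature adds $\kappa_1\tr\dot f-f$ to the right side.

Set $W:=u/\kappa_1+\gamma c$, and repeat the proof of Proposition \ref{prop:W} with $P:=w-\gamma c$. The identities \eqref{eq:gradphi} and \eqref{eq:key} and all gradient terms are unchanged. The remaining terms sum to $(\gamma c+P)(f-\kappa_1\tr\dot f)$. The bound \eqref{eq:Qbound} holds as before, so every upper support $w$ for $W$ satisfies
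\begin{equation}\label{eq:LWS}
\kappa_1\cL w\ge W\sum_i\dot f^i(\kappa_i-\kappa_1)-C|\nabla w|\,.
\end{equation}

Where $c$ is greatest on $M$, we have $c\ge u\kappa_n>0$, so $\max W>0$. The first term on the right of \eqref{eq:LWS} is therefore at least $-C(\max W-W)$, and Lemma \ref{lem:SMP} shows that $W$ is a positive constant. By \eqref{eq:LWS}, $M$ is totally umbilic. Hence $u=f^\alpha$ is constant, so $Z=0$, and $r$ is constant on $M$.
\end{proof}

\end{document}
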